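\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\D}{{\mathcal{D}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\fA}{{\mathfrak{A}}}

\begin{document}

\title[$\ca$-envelopes of graph tensor algebras]{A short computation of the
$\ca$-envelope of a graph tensor algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katsoulis and Kribs that, for every
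countable directed graph $G$, the $\ca$-envelope of the tensor algebra
$\T_+(G)$ is the Cuntz-Krieger algebra $\ca(G)$. One explicit extension of
representations takes the place of tails, Fock space, maximal dilations and
the gauge-invariant uniqueness theorem. We also prove the corresponding
result for row-finite $k$-graphs with no sources, again without a uniqueness
theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A countable directed graph $G$ determines a nonselfadjoint operator algebra,
the tensor algebra $\T_+(G)$ of Muhly and Solel \cite{MS}. Katsoulis and
Kribs \cite[Theorem 2.5]{KK} proved that its $\ca$-envelope is the
Cuntz-Krieger algebra $\ca(G)$, removing the restriction on sources in the
work of Fowler, Muhly and Raeburn \cite{FMR}. Two things have to be shown:
$\T_+(G)$ embeds completely isometrically in $\ca(G)$, and this embedding
survives in no proper quotient. In \cite{KK} the embedding is obtained by
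adding tails to $G$ and passing from Fock space to the Calkin algebra, and
the gauge-invariant uniqueness theorem \cite{BHRS} is used in both halves.
Dor-On and Salomon \cite[Theorem 3.9]{DS} later gave a dilation-theoretic
proof. They use a Wold decomposition to determine all representations with
the unique extension property, and they rely on the existence theorem of
Dritschel and McCullough \cite{DM} for maximal dilations. Bilich
\cite[Corollary 4.8]{Bil} uses maximal dilations in a similar way to recover
the version of the theorem for $\ca$-correspondences \cite{KK2}. See
\cite{DK,Seh} for the extensions to product systems.

Our purpose is to prove the theorem, for all countable graphs, without any of
this machinery. Beyond the definitions of the algebras we need only the
Arveson-Wittstock extension theorem and the Schwarz inequality with its case
of equality. These are textbook facts of the kind already needed to construct
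$\ca$-envelopes. The proof rests on one observation. At each vertex, the
defect in the Cuntz-Krieger relation can be absorbed into the range of a
\emph{single edge of our choice}, after adding an infinite-dimensional
summand. Any choice of edges gives the embedding. Choosing them to avoid a
given polynomial shows that no proper quotient will do.

The closest earlier work is \cite{DS}, from which we take the notion of a
full representation. The existence of full dilations is proved there through
\cite{DM}, following special cases due to Popescu
\cite[Proposition 2.6]{Pop} and to Skalski and Zacharias
\cite[Theorem 5.4]{SZ}. Absorbing a defect in an infinite-dimensional summand
is itself an old device, familiar from the unitary extension of an isometry.
Lemma~\ref{rigid} is the easy direction of \cite[Theorem 3.5]{DS}, with
row-finite precursors in \cite[Proposition 4]{Dun} and
\cite[Theorem 3.3]{Kak}; we include the standard argument. Our contribution
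is the one-step construction in Lemma~\ref{extend} and, above all, its
part~(ii), which makes a uniqueness theorem unnecessary.

A second purpose is to recover the higher rank result \cite[Theorem 3.6]{KK}
by equally elementary means. This is done in Section~\ref{S:higherrank},
which is not needed for the main theorem.

\section{The $\ca$-envelope of $\T_+(G)$}\label{S:main}

Fix a countable directed graph $G=(G^0,G^1,r,s)$. A vertex $x$ is a
\emph{source} if $r^{-1}(x)$ is empty. The Toeplitz algebra $\T(G)$ is the
universal $\ca$-algebra generated by mutually orthogonal projections
$\{P_x\}_{x\in G^0}$ and partial isometries $\{S_e\}_{e\in G^1}$ with
mutually orthogonal ranges, subject to
\[
S_e^*S_e=P_{s(e)},\qquad S_eS_e^*\le P_{r(e)}\qquad (e\in G^1).
\tag{$\dagger$}
\]
The \emph{tensor algebra} $\T_+(G)$ is the closed subalgebra generated by the
$P_x$ and the $S_e$. The \emph{Cuntz-Krieger algebra} $\ca(G)$ is the
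quotient of $\T(G)$ by the further relations
\[
\sum_{r(e)=x}S_eS_e^*=P_x\qquad\text{whenever } 0<|r^{-1}(x)|<\infty ,
\tag{$\ddagger$}
\]
and $q:\T(G)\to\ca(G)$ denotes the quotient map.

Since $S_e=P_{r(e)}S_eP_{s(e)}$, the finite sums of the $P_x$ form an
approximate unit for $\T(G)$. By a \emph{representation} we mean a
nondegenerate $*$-representation. For a representation $\pi$ of $\T(G)$ we
therefore have $\sum_x\pi(P_x)=I$ in the strong operator topology.

\begin{defn}[Dor-On and Salomon \cite{DS}]
A representation $\rho$ of $\T(G)$ is \emph{full} if
$\sum_{r(e)=x}\rho(S_eS_e^*)=\rho(P_x)$, in the strong operator topology, for
every vertex $x$ that is not a source.
\end{defn}

A full representation satisfies $(\ddagger)$, so it factors through $q$. The
first lemma supplies all the full representations we need.

\begin{lem}\label{extend}
Let $\pi$ be a representation of $\T(G)$ on a separable Hilbert space $\H$.
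\begin{enumerate}
\item[(i)] There is a full representation $\rho$ on a space $\H\oplus\K$ such
that $\rho(A)h=\pi(A)h$ for all $A\in\T_+(G)$ and $h\in\H$.
\item[(ii)] If $\pi$ factors through $q$, and $Y$ is a polynomial in the
generators and their adjoints, then $\rho$ can be chosen so that
$\|\pi(Y)\|\le\|\rho(Y)\|$.
\end{enumerate}
\end{lem}

\Prf (i) Put $\H_x=\pi(P_x)\H$ and $\K=\bigoplus_{x\in G^0}\K_x$, where each
$\K_x$ is a copy of $\ell^2$. For every $x$ that is not a source, split
$\K_x=\bigoplus_{r(e)=x}\K_e$ into infinite-dimensional subspaces and choose
one edge $e_x\in r^{-1}(x)$. Assign the whole defect at $x$ to this edge, by
setting
\[
\D_{e_x}=\H_x\ominus\bigoplus_{r(e)=x}\pi(S_e)\H ,
\]
and $\D_e=\{0\}$ for all other edges $e\in r^{-1}(x)$. Then
\begin{equation}\label{decomp}
\H_x\oplus\K_x=\bigoplus_{r(e)=x}\big(\pi(S_e)\H\oplus\D_e\oplus\K_e\big).
\end{equation}
For each edge $e$, both $\K_{s(e)}$ and $\D_e\oplus\K_e$ are separable and
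infinite-dimensional. So there is a partial isometry $U_e:\K\to\H\oplus\K$
with initial space $\K_{s(e)}$ and range $\D_e\oplus\K_e$. Let $\rho(P_x)$ be
the projection onto $\H_x\oplus\K_x$, and let
\[
\rho(S_e)(h\oplus k)=\pi(S_e)h+U_ek\qquad(h\in\H,\ k\in\K).
\]
Then $\rho(S_e)$ is a partial isometry with initial space
$\H_{s(e)}\oplus\K_{s(e)}$, and its range is the $e$-th summand in
\eqref{decomp}. Hence these operators satisfy the relations of $\T(G)$ and
define a full representation. They leave $\H$ invariant and agree there with
$\pi(P_x)$ and $\pi(S_e)$, which proves (i).

(ii) If $x$ receives infinitely many edges, choose $e_x$ to be one that does
not occur in $Y$. If $x$ receives finitely many, then $\D_{e_x}=\{0\}$ by
$(\ddagger)$. Thus $\D_e=\{0\}$ for every edge $e$ occurring in $Y$, and so
$\H$ reduces $\rho(S_e)$ for these edges. It also reduces every $\rho(P_x)$.
Therefore $\pi(Y)$ is a direct summand of $\rho(Y)$. \bx

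Suppose that a subalgebra $\A$ generates a $\ca$-algebra $\fA$. A closed
ideal $\J$ of $\fA$ is a \emph{boundary ideal} for $\A$ if the map
$\fA\to\fA/\J$ is completely isometric on $\A$. The largest boundary ideal is
the \emph{Shilov ideal}, and the quotient by it is the
\emph{$\ca$-envelope} of $\A$ \cite{Arv,Ham}. We use the following two facts.
\begin{enumerate}
\item[(A)] A complete contraction from a subspace of a $\ca$-algebra into
$\B(\H)$ extends to a complete contraction on the whole $\ca$-algebra
\cite[Theorem 8.2]{Pau}.
\item[(B)] A completely positive contraction $\Phi$ between $\ca$-algebras
satisfies $\Phi(X)\Phi(X)^*\le\Phi(XX^*)$ for all $X$. The elements $X$ such
that equality holds for both $X$ and $X^*$ form a $\ca$-subalgebra, the
\emph{multiplicative domain}, on which $\Phi$ is a $*$-homomorphism
\cite[Proposition 1.5.7]{BO}.
\end{enumerate}

\begin{lem}\label{rigid}
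A full representation $\rho:\T(G)\to\B(\H)$ vanishes on every boundary ideal
$\J$ for $\T_+(G)$.
\end{lem}

\Prf Apply (A) to the copy of $\T_+(G)$ in $\T(G)/\J$. We obtain a complete
contraction $\Phi:\T(G)\to\B(\H)$ that vanishes on $\J$ and agrees with
$\rho$ on $\T_+(G)$. It suffices to show that $\Phi=\rho$.

The finite sums $Q$ of vertex projections lie in $\T_+(G)$, so $\Phi(Q)\to I$
strongly. For a unit vector $\xi\in\H^n$, the contractive functional
$\langle\Phi^{(n)}(\cdot)\xi,\xi\rangle$ on $M_n(\T(G))$ thus tends to $1$
along an approximate unit, and is therefore a state. Hence $\Phi$ is
completely positive.

If $x$ is not a source, then fullness, (B) and positivity give, in turn,
\begin{equation}\label{squeeze}
\rho(P_x)=\sum_{r(e)=x}\Phi(S_e)\Phi(S_e)^*
\le\sum_{r(e)=x}\Phi(S_eS_e^*)\le\Phi(P_x)=\rho(P_x).
\end{equation}
So $\Phi(S_eS_e^*)=\Phi(S_e)\Phi(S_e)^*$ for every edge $e$. Moreover
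$\Phi(S_e^*S_e)=\rho(P_{s(e)})=\Phi(S_e)^*\Phi(S_e)$, and each $\Phi(P_x)$ is
a projection. Thus all the generators lie in the multiplicative domain, and
$\Phi=\rho$. \bx

\begin{thm}\label{main}
For every countable directed graph $G$, the Shilov ideal for $\T_+(G)$ in
$\T(G)$ is $\ker q$. In other words, the $\ca$-envelope of $\T_+(G)$ is
$\ca(G)$.
\end{thm}

\Prf Let $\pi$ be a faithful representation of $\T(G)$ on a separable space,
and take $\rho$ from Lemma~\ref{extend}(i). Since $\rho$ factors through $q$,
every $A\in M_n(\T_+(G))$ satisfies
\[
\|A\|=\|\pi^{(n)}(A)\|\le\|\rho^{(n)}(A)\|\le\|q^{(n)}(A)\|\le\|A\|.
\]
So $\ker q$ is a boundary ideal.

Now let $X$ belong to some boundary ideal, and let $\varepsilon>0$. Choose a
polynomial $Y$ in the generators and their adjoints with
$\|X-Y\|<\varepsilon$. This time let $\pi$ be a representation on a separable
space with $\ker\pi=\ker q$, and take $\rho$ from Lemma~\ref{extend}(ii).
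Lemma~\ref{rigid} gives $\rho(X)=0$, so
\[
\|q(Y)\|=\|\pi(Y)\|\le\|\rho(Y)\|=\|\rho(Y-X)\|<\varepsilon .
\]
Hence $\|q(X)\|<2\varepsilon$ for every $\varepsilon>0$, and $X\in\ker q$.
Thus $\ker q$ contains every boundary ideal. \bx

\begin{rem}
If every vertex receives finitely many edges, then every representation of
$\ca(G)$ is full, and Lemma~\ref{extend}(ii) can be skipped. In general a
faithful representation of $\ca(G)$ need not be full, and then it does not
have the unique extension property \cite[Theorem 3.5]{DS}. Part (ii)
overcomes this by showing that the full representations still determine the
norm of $\ca(G)$.
\end{rem}

\section{Higher rank graphs}\label{S:higherrank}

A \emph{$k$-graph} \cite{KP} is a countable category $\Lambda$ with a functor
$d:\Lambda\to\bbZ_+^k$ such that, whenever $d(\lambda)=m+n$, there is exactly
one factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Write
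$\Lambda^0$ for the set of vertices and
$\Lambda^n(v)=\{\lambda:d(\lambda)=n,\ r(\lambda)=v\}$. We assume that
$\Lambda$ is \emph{row-finite with no sources}, meaning that every
$\Lambda^n(v)$ is finite and nonempty.

The algebra $\ca(\Lambda)$ is universal for partial isometries
$\{S_\lambda\}_{\lambda\in\Lambda}$ such that the $S_v$, $v\in\Lambda^0$, are
mutually orthogonal projections, $S_\lambda S_\mu=S_{\lambda\mu}$ when
$s(\lambda)=r(\mu)$, $S_\lambda^*S_\lambda=S_{s(\lambda)}$, and
\begin{equation}\label{kCK}
\sum_{\lambda\in\Lambda^n(v)}S_\lambda S_\lambda^*=S_v
\qquad(v\in\Lambda^0,\ n\in\bbZ_+^k).
\end{equation}
Every $S_v$ is nonzero, as one sees from the representation on infinite paths
\cite[Proposition 2.11]{KP}.

As in the proofs of \cite[Section 3]{KK}, we take $\T_+(\Lambda)$ in its Fock
space form. It is the closed algebra generated by the operators $L_\lambda$
on $\ell^2(\Lambda)$, where $L_\lambda\xi_\mu=\xi_{\lambda\mu}$ if
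$s(\lambda)=r(\mu)$ and $L_\lambda\xi_\mu=0$ otherwise. The next lemma is
\cite[Corollary 3.5]{KK}. We keep the idea, used there, of exhausting a
representation of $\ca(\Lambda)$ by copies of Fock space. The representation
is produced here by the standard device of tensoring with the regular
representation of $\bbZ^k$, so its faithfulness is immediate.

\begin{lem}\label{kembed}
The map $L_\lambda\mapsto S_\lambda$ extends to a completely isometric
homomorphism $\T_+(\Lambda)\to\ca(\Lambda)$.
\end{lem}

\Prf Let $p$ be a square matrix whose entries are formal linear combinations
of elements of $\Lambda$. The $L_\lambda$ and the $S_\lambda$ multiply by the
same rule, so we need only show that $\|p(L)\|=\|p(S)\|$.

Represent $\ca(\Lambda)$ faithfully on $\H=\bigoplus_vS_v\H$. Let $U_n$ be
translation by $n$ on $\ell^2(\bbZ^k)$ and put
$T_\lambda=S_\lambda\otimes U_{d(\lambda)}$. These operators satisfy the
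relations of $\ca(\Lambda)$, so $S_\lambda\mapsto T_\lambda$ defines a
$*$-homomorphism. Applying the character $U_n\mapsto1$ to the second factor
gives a left inverse. Hence $\|p(S)\|=\|p(T)\|$.

By \eqref{kCK}, $\H=\bigoplus_{d(\mu)=n}S_\mu\H$ for each $n\in\bbZ_+^k$. So
for each $m\in\bbZ^k$ the formula
\[
\xi_\mu\otimes h\longmapsto S_\mu h\otimes\delta_{m+d(\mu)}
\qquad(h\in S_{s(\mu)}\H)
\]
defines a unitary from $\bigoplus_v\ell^2(s^{-1}(v))\otimes S_v\H$ onto
$\N_m=\H\otimes\ell^2(m+\bbZ_+^k)$. It intertwines $L_\lambda\otimes I$ with
$T_\lambda$. The spaces $\ell^2(s^{-1}(v))$ reduce the $L_\lambda$ and sum to
$\ell^2(\Lambda)$, and each $S_v\H$ is nonzero. Therefore
$\|p(T|_{\N_m})\|=\|p(L)\|$. For $m=(-j,\dots,-j)$, $j\to\infty$, the
invariant subspaces $\N_m$ increase and have dense union. Hence
$\|p(T)\|=\|p(L)\|$. \bx

\begin{thm}\label{kmain}
Let $\Lambda$ be a row-finite $k$-graph with no sources. Then $\ca(\Lambda)$
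is the $\ca$-envelope of $\T_+(\Lambda)$.
\end{thm}

\Prf By Lemma~\ref{kembed} we may regard $\T_+(\Lambda)$ as a generating
subalgebra of $\ca(\Lambda)$. It contains the approximate unit formed by the
finite sums of the $S_v$. Let $\J$ be a boundary ideal and let $\rho$ be a
faithful representation of $\ca(\Lambda)$. As in Lemma~\ref{rigid}, there is
a completely positive contraction $\Phi$ that vanishes on $\J$ and agrees
with $\rho$ on $\T_+(\Lambda)$. Using \eqref{kCK}, the computation
\eqref{squeeze}, summed now over $\Lambda^n(v)$, gives
$\Phi(S_\lambda S_\lambda^*)=\Phi(S_\lambda)\Phi(S_\lambda)^*$ for every
$\lambda$. Also
$\Phi(S_\lambda^*S_\lambda)=\rho(S_{s(\lambda)})
=\Phi(S_\lambda)^*\Phi(S_\lambda)$. By (B) we get $\Phi=\rho$, and so
$\J=\{0\}$. \bx

\end{document}
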